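# A Massless Sheet Phase in the Classical Analog of Synthetic Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-state Potts model with an extra coupling $J_1$ between adjacent spin values is a classical analog of molecules or Rydberg atoms in a synthetic dimension. Simulations show a sheet regime between its ferromagnetic and disordered phases, but do not decide whether that regime is a distinct phase. We study it rigorously for $q=8,12,16,\dots$. On the square and honeycomb lattices we prove that the susceptibility is infinite in an explicit low temperature region that meets both the sheet and the antiferromagnetic regimes. On the honeycomb lattice we also prove that the sheet has no spontaneous magnetization. It is therefore a massless phase, and its boundary with the ferromagnet is a phase transition rather than a crossover. The vanishing of the magnetization on the square lattice remains open.

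## I. Introduction

The internal levels of a polar molecule or Rydberg atom can serve as the sites of a synthetic dimension. In a planar array, dipolar interactions are predicted to bind the particles into a sheet that is thin in the synthetic direction [1,2]. Such states are now being explored experimentally [3].

Cohen, Casebolt, Zhang, Hazzard and Scalettar [4] introduced a classical model of this effect, in which neighbors gain energy $J_0$ if their spins agree and $J_1$ if they differ by one. They simulated square lattices of up to $16\times16$ sites at $q=8$ and $16$, and found ferromagnetic, antiferromagnetic, sheet and disordered regimes. They left open whether the ferromagnet turns into the sheet through a Berezinskii–Kosterlitz–Thouless (BKT) transition or through a crossover, which they considered more likely. We know of no earlier rigorous work on the model.

Renormalization arguments predict an intermediate massless phase in many $\mathbb Z_q$ models [5], and Fröhlich and Spencer proved its existence for clock models with large $q$ [6]. Their method needs a Boltzmann factor that varies slowly with the spin difference. Newer proofs of BKT behavior use a dual model with positive weights [7]. The sheet regime offers neither: its Boltzmann factor drops abruptly after one step and has negative Fourier coefficients.

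Two percolation arguments come closer. Patrascioiu and Seiler, and Aizenman, obtained slow decay of correlations for planar rotors under a hard constraint that excludes vortices [8,9]. Lammers proved that integer height functions with suitable convex potentials are rough on planar lattices of degree three [10]. At positive temperature, however, the present model has vortices, no height function and no convexity.

In this paper we overcome these difficulties and obtain three results.

1. On both lattices, correlations are not summable in an explicit region of positive temperatures (Theorem 1).
2. On the honeycomb lattice, the magnetization vanishes in a region that contains the whole line $J_1=J_0$ (Theorem 2).
3. On the honeycomb lattice, heating at fixed $J_1$ slightly below $J_0$ therefore passes through three distinct phases (Theorem 3).

The main new step is a repair of broken bonds. Wolff reflections [11] remove the winding around a broken bond without changing the statistical weight, so a single vortex can be erased without locating its partner. An enhancement argument in the manner of Aizenman and Grimmett [12] then shows that broken bonds cannot stop the sheet from crossing the system.

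We first define the model and its cluster representation (Sec. II). We then bound correlations from below (Sec. III), rule out magnetization (Sec. IV), and assemble the phase diagram (Sec. V). The Appendix supplies two supporting arguments.

## II. Model and Cluster Methodology

The spins take values $S_i\in\mathbb Z_q$, and the energy is
$$
E=-J_0\sum_{\langle ij\rangle}\delta_{S_i,S_j}-J_1\sum_{\langle ij\rangle}\big(\delta_{S_i,S_j+1}+\delta_{S_i,S_j-1}\big),\tag{1}
$$
with $J_0,J_1>0$ and $q\ge4$ even. We draw the honeycomb lattice as a brick wall, obtained from the square lattice by deleting the bond from $(x,y)$ to $(x,y+1)$ whenever $x+y$ is odd. Distances $|i-j|$ use the maximum norm. Finite systems are tori of even side $L$.

With $\theta_i=2\pi S_i/q$, the correlation function and susceptibility are
$$
G(i,j)=\langle\cos(\theta_i-\theta_j)\rangle,\qquad \chi=\sum_jG(i,j).
$$
The spontaneous magnetization $m^*$ is the maximum of $\langle\cos\theta_i\rangle$, averaged over a unit cell, among translation-invariant infinite-volume Gibbs states. The maximum is attained, and it equals the response to an infinitesimal field [13]. We call a phase *massless* if $m^*=0$ and $\chi\to\infty$ as $L\to\infty$.

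Set
$$
v_0=e^{J_0/T}-1,\qquad v_1=e^{J_1/T}-1,\qquad \kappa=\max(v_0/v_1,\,v_1/v_0).
$$
The Boltzmann factor of a bond is $1+v(S_i-S_j)$, where $v(0)=v_0$, $v(\pm1)=v_1$, and $v=0$ otherwise. Expanding as in the Edwards–Sokal construction [14] gives a joint law $P$ for the spins and a set $\omega$ of *open* bonds, with weight
$$
W(S,\omega)=\prod_{ij\in\omega}v(S_i-S_j).\tag{2}
$$
Across an open bond the spins differ by at most one.

For $a\in\mathbb Z_q$, the reflection $r_a(s)=2a-s$ fixes $a$ and $a+q/2$. An *$a$-cluster* is a connected component, under open bonds, of the sites whose spin is neither of these two values. An open bond leaving an $a$-cluster ends at a fixed value. Applying $r_a$ to one $a$-cluster therefore preserves $W$, and it does not change the clusters.

Write $\alpha_i=2\pi(S_i-a)/q$. The sign of $\sin\alpha_i$ is constant on each $a$-cluster, and different clusters have independent fair signs. Invariance under a global shift gives $\langle\cos(\alpha_i+\alpha_j)\rangle=0$. Hence
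$$
G(i,j)=2\langle\sin\alpha_i\sin\alpha_j\rangle\ \ge\ 2\sin^2(2\pi/q)\,P(i,j\text{ lie in one }a\text{-cluster}).\tag{3}
$$
In particular, $G\ge0$.

## III. Sheet Formation

Let $\ell=6$ on the square lattice and $\ell=12$ on the honeycomb lattice.

**Theorem 1.** *Let $q$ be a multiple of $4$, and assume one of the following:*

*(a) $q\ge8$ and $v_0\ge18\,(4q)^{\ell+2}\kappa^{\ell}$;*

*(b) $q\ge12$, $J_1\ge J_0$ and $v_0\ge C(q)$, where $C(q)$ is given in Appendix A.*

*Then, for $L\ge L_0(q)$, every site $i$ and every $4\le n\le L/2$,*
$$
\sum_{j:\ n-2\le|i-j|\le n}G(i,j)\ \ge\ \frac{2\sin^2(2\pi/q)}{q\,(n+1)}.\tag{4}
$$
*Consequently $\chi\ge c(q)\ln L$ with $c(q)>0$. On the square lattice, two sites at even distance $n$ along an axis satisfy*
$$
G\ \ge\ \frac{4\sin^2(2\pi/q)}{q\,(n+1)^2}.\tag{5}
$$

On the square lattice, condition (a) holds at low temperature whenever $\frac56J_0<J_1<\frac76J_0$. This range includes the antiferromagnetic coupling $J_1=1.15J_0$ simulated in Ref. [4]. Condition (b) gives a single temperature threshold for all $J_1\ge J_0$.

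The rest of this section proves the theorem.

### Folding the synthetic dimension

Put $k=2$ in case (a) and $k=q/4$ in case (b). In both cases $2k$ divides $q$ and $q\ge4k$. Let $f(s)\in\{0,\dots,k\}$ be the distance from $s$ to the nearest multiple of $2k$, and write $f_i=f(S_i)$. The reflection $r_a$ preserves $f$ when $a$ is a multiple of $k$.

A *sheet path* is a path of open bonds on which $f_i>0$. Its spins stay strictly between two consecutive multiples $a$ and $a+2k$ of $2k$. In case (a) it thus occupies at most three adjacent synthetic positions. Since $2k\le q/2$, the path lies in an $a$-cluster. There are at most $q/4$ choices of $a$, so Eq. (3) gives
$$
G(i,j)\ \ge\ \frac8q\sin^2(2\pi/q)\,P(\text{a sheet path joins }i\text{ to }j).\tag{6}
$$

**Lemma 1.** *Fix a finite graph of open bonds, a set $Y$ of its sites, and values $s_y$ for $y\in Y$. There is an injection from the positive-weight configurations with $S_y=s_y$ on $Y$ to those with $S_y=f(s_y)$ on $Y$. It preserves the weight and every $f_i$.*

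*Proof.* First apply $r_0$ to each $0$-cluster containing a site of $Y$ with spin in $(q/2,q)$. The spins on $Y$ then lie in $[0,q/2]$.

Next take $a=q/2-k,\ q/2-2k,\dots,k$ in turn. At the start of step $a$, the spins on $Y$ lie in $[0,a+k]$. Apply $r_a$ to each $a$-cluster containing a site of $Y$ with spin in $(a,a+k]$. Such a cluster has all its spins in $(a,a+q/2)$, so it contains no site with spin in $[0,a]$. After the step, the spins on $Y$ lie in $[0,a]$.

At the end they lie in $[0,k]$. Since $f$ was preserved, they equal $f(s_y)$. Each step reflects the clusters meeting a subset of $Y$ that is determined by the prescribed values $s_y$. Each step is therefore injective. ∎

### An auxiliary coloring

A *cell* is a site or a face of the lattice. Its bonds are those incident to the site, or those bounding the face. Given $(S,\omega)$, each cell has one of four types.

- It is *broken* if one of its bonds is closed.
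- It is *pinned white* if it is unbroken and is either a site with $f=0$ or a face with two non-adjacent corners at $f=0$.
- It is *pinned black* under the same rule with $f=k$.
- It is *free* otherwise.

No face is pinned both ways. On an unbroken face $f$ changes by at most one along each bond, so the four corners involved would be pairwise non-adjacent. That requires at least eight corners.

Pinned cells receive their pinned color. Independently, each free cell is black with probability $s$, each broken cell is black with probability $t$, and the remaining cells are white. We write $P_{s,t}$ for the joint law.

Let $Q_n$ be the union of the faces contained in $[0,n]^2$. It is a disc whose boundary splits into left, right, top and bottom arcs. Each arc has at most $2(n+1)$ sites, and sites on opposite arcs satisfy $n-2\le|i-j|\le n$.

Join the cells of $Q_n$ by the lattice bonds and by connecting each face to its corners. This triangulates the disc. Every coloring therefore has a black path from left to right or a white path from top to bottom.

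The shift $S\to S+k$ preserves $W$ and sends $f$ to $k-f$. At $s=t=\frac12$ the two colors consequently have the same law. It follows that one pair of opposite arcs $A,A'$ is joined by a black path with probability at least $\frac12$. Fix this pair, and let $\Pi(s,t)$ be the probability of such a path. Then
$$
\Pi(\tfrac12,\tfrac12)\ge\tfrac12.\tag{7}
$$

At $t=0$, *a black crossing yields a sheet path*. Black sites are then unbroken and have $f>0$, so a step between two of them is a step of a sheet path. A black face is unbroken and not pinned white. Its corners with $f=0$ therefore number at most two and are adjacent. Its other corners form an arc of open bonds, which replaces any passage through the face.

It remains to lower $t$ to zero without decreasing $\Pi$.

### Repairing a bond

For a bond $e$, let $B_e$ consist of its two endpoints on the square lattice. On the honeycomb lattice, let it also include their neighbors. A face bounded by $e$ has just two corners outside $B_e$, and they are adjacent. This gives the following observation.

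> (∗) If $0<f<k$ on $B_e$, every cell having $e$ among its bonds is broken or free.

**Lemma 2.** *Let $\frac12\le s\le\frac34$ and $0\le t\le 1$. Let $\mathcal A$ be an event determined by the colors and by the states of the bonds other than $e$. Under the hypotheses of Theorem 1,*
$$
P_{s,t}(\mathcal A,\ e\text{ closed})\le\tfrac1{18}\,P_{s,t}(\mathcal A,\ e\text{ open},\ 0<f<k\text{ on }B_e).
$$

*Proof.* We treat case (a) here and case (b) in Appendix A. Let $Y$ be the set of sites outside $B_e$ and adjacent to it. On either lattice, $B_e\cup Y$ has $\ell+2$ sites. The set $B_e$ meets $\ell$ bonds other than $e$, and it meets $\ell+2$ cells.

Take a positive-weight configuration with $e$ closed. Apply Lemma 1 to the sites outside $B_e$ and the open bonds between them, so that the spins on $Y$ lie in $\{0,1,2\}$. Then set $S=1$ on $B_e$ and open $e$.

Across every open bond the spins still differ by at most one, and $W$ is multiplied by at least $v_0\kappa^{-\ell}$. The map is injective once the original spins on $B_e\cup Y$ are specified. It is therefore at most $q^{\ell+2}$-to-one.

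*Each cell keeps its type or becomes free.* A cell having $e$ among its bonds was broken, and by (∗) it is now broken or free. Any other cell is broken after the repair exactly when it was broken before. It cannot acquire a pin, because the sets $\{f=0\}$ and $\{f=k\}$ can only shrink.

Only the $\ell+2$ cells meeting $B_e$ can change type, and a free cell takes each color with probability at least $\frac14$. The conditional probability of every coloring is thus multiplied by at least $4^{-(\ell+2)}$. Summing over configurations and colorings in $\mathcal A$ proves the inequality with the constant $(4q)^{\ell+2}\kappa^\ell/v_0$. By (a), this is at most $\frac1{18}$. ∎

### Removing the broken cells

Call a cell $c$ of $Q_n$ *pivotal* if changing its color changes whether a black path joins $A$ to $A'$. Let $p_0(c)$ be the probability that $c$ is pivotal and free. For $r\ge1$, let $p_r(c)$ be the probability that $c$ is pivotal and has exactly $r$ closed bonds.

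The colors are independent given $(S,\omega)$, so Russo's formula gives
$$
\partial_s\Pi=\sum_cp_0(c),\qquad \partial_t\Pi=\sum_c\sum_{r\ge1}p_r(c).
$$

Apply Lemma 2 to each bond $e$ of $c$, of which there are at most six. Take $\mathcal A$ to be the event that $c$ is pivotal and exactly $r-1$ of its other bonds are closed. When $r=1$, observation (∗) shows that $c$ is free in the event on the right side of the lemma. For every $r\ge1$ we obtain
$$
p_r(c)\le\tfrac6{18}\,p_{r-1}(c).
$$
Summing the geometric series gives $\partial_t\Pi\le\frac12\partial_s\Pi$ for $\frac12\le s\le\frac34$.

Hence $\Pi(\frac12+\frac u4,\frac12-\frac u2)$ is nondecreasing for $0\le u\le1$. By Eq. (7), $\Pi(\frac34,0)\ge\frac12$. Thus *at every scale, a sheet path joins $A$ to $A'$ with probability at least one half.*

Equation (6) now yields
$$
\sum_{i\in A,\ j\in A'}G(i,j)\ \ge\ \frac4q\sin^2(2\pi/q).\tag{8}
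$$
All sites are equivalent under distance-preserving lattice symmetries, $G\ge0$, and $|A|\le2(n+1)$. This proves Eq. (4). Summing over $n$ counts each $j$ at most three times and gives the bound on $\chi$.

On the square lattice with $n$ even, use reflection positivity in the lattice line midway between $A$ and $A'$ [13]. By the Cauchy–Schwarz inequality, each of the $(n+1)^2$ terms in Eq. (8) is at most the correlation between a site of $A$ and its mirror image. This proves Eq. (5) and completes the proof of Theorem 1. ∎

## IV. Absence of Magnetization

An infinite susceptibility is compatible with ferromagnetic order. On the honeycomb lattice we can exclude such order.

**Theorem 2.** *On the honeycomb lattice, for even $q\ge4$ and any $T>0$, the condition $\frac12v_0\le v_1\le v_0$ implies $m^*=0$.*

The geometry of the proof follows Lammers [10], and the reflection of infinite clusters is modeled on Sheffield's cluster swapping [15]. Those works rely on convexity. We replace it by a variational argument and by the following special case of a theorem of Glazman, Harel and Zelesko [16, Corollary 1.2].

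> **Divide and color.** Partition the sites of a periodic planar lattice into finite classes, at random and with a translation-invariant law. Give each class one of two colors by an independent fair coin. Then almost surely there is no infinite connected set of one color.

We need the reflection $r(s)=1-s$. It exchanges the *upper* values $\{1,\dots,q/2\}$ with the *lower* values $\{1-q/2,\dots,0\}$.

Define $u(s,s')=1+v_1$ if $s,s'$ both lie in $\{0,1\}$ or both lie in $\{q/2,q/2+1\}$. Otherwise set $u=1$. Split the Boltzmann factor of each bond as
$$
1+v=u+(1+v-u),
$$
and call the bond a *link* when the second term is chosen. That term is nonnegative because $v_1\le v_0$.

Links can be realized as a subset of the open bonds. An open bond with $u=1$ is always a link. An open bond with $u=1+v_1$ is a link with probability $1-v_1/v_0$ if its spins agree, and never otherwise.

No link joins an upper spin to a lower spin. The factor $u$ is unchanged when either spin is reflected, and the link factor is unchanged when both are. Reflecting a finite link cluster therefore preserves every Gibbs state. Conditionally on the links, the spins up to reflection, and the infinite clusters, the finite link clusters are upper or lower by independent fair coins. The same holds for the signs of finite $0$-clusters, with open bonds in place of links.

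*Proof of Theorem 2.* Let $\mu$ be a translation-invariant Gibbs state attaining $m^*$. Its image under $S\to-S$ also attains $m^*$, so every conclusion below has a mirror version.

**Step 1: no infinite link cluster is upper.** Reflect all infinite upper link clusters, and call the resulting translation-invariant law $\mu'$. We claim that its spins again form a Gibbs state.

Let $\Lambda$ be a large box with boundary sites $\partial\Lambda$. Let $\pi_\Lambda$ be the law of spins and links in $\Lambda$ with free boundary conditions. The interaction is bounded, so $\mu|_\Lambda\le e^{K|\partial\Lambda|}\pi_\Lambda$ pointwise for some constant $K$.

Inside $\Lambda$, our operation reflects those clusters of the restricted configuration that meet a certain subset of $\partial\Lambda$. For each fixed subset, this is an involution preserving $\pi_\Lambda$. Summing over subsets gives
$$
\mu'|_\Lambda\le2^{|\partial\Lambda|}e^{K|\partial\Lambda|}\pi_\Lambda .
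$$
The relative entropy of the spins with respect to the free measure is thus $O(|\partial\Lambda|)$, and it vanishes per site. The Gibbs variational principle [13] proves the claim.

Reflection strictly increases $\cos(2\pi s/q)$ for every upper value $s$. If infinite upper clusters occurred with positive probability, $\mu'$ would have magnetization greater than $m^*$. This is impossible.

**Step 2: all $0$-clusters are finite.** Partition the sites into the finite link clusters, with each remaining site forming a class by itself. Color a finite cluster black when it is upper, and color the remaining sites by additional fair coins.

By Step 1, every site with an upper spin is black. By divide and color, these sites contain no infinite connected set. In particular, every $0$-cluster with spins in $(0,q/2)$ is finite. The mirror statement covers those with spins in $(-q/2,0)$.

**Step 3: no infinite link cluster is lower.** We now partition the *bonds*. For each $0$-cluster, the open bonds with an endpoint in it form one class, which receives the sign of the cluster. No open bond meets two different $0$-clusters, so these classes are disjoint. By Step 2 they are finite, and their signs are independent and fair.

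Every remaining bond forms a class by itself and receives its sign from an additional fair coin. An open bond with spins $(0,0)$ is a link with probability $1-v_1/v_0\le\frac12$. We may therefore couple the variables so that such a bond is a link only when its coin is negative.

A lower link cluster has spins in $(-q/2,0]$. Each of its links either meets a negative $0$-cluster or has spins $(0,0)$. In both cases the link is negative. An infinite lower cluster would thus produce an infinite connected negative set in the line graph, whose vertices are bonds, adjacent when they share a site.

The line graph of the honeycomb lattice is the kagome lattice, which is planar. Divide and color excludes such a set.

**Step 4.** All link clusters are finite, so $\langle\sin(\theta_i-\pi/q)\rangle_\mu=0$. The mirror statement is $\langle\sin(\theta_i+\pi/q)\rangle_\mu=0$. Subtracting gives $2\sin(\pi/q)\langle\cos\theta_i\rangle_\mu=0$, and hence $m^*=0$. ∎

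## V. Phase diagram

Define
$$
\Delta=J_0-J_1,\qquad T_*=\frac{J_0}{\ln\!\big[1+18\cdot2^{12}(4q)^{14}\big]}.
$$

**Theorem 3.** *Let $q\ge8$ be a multiple of $4$, and let $0<\Delta<T_*/2$. On the honeycomb lattice, the model has the following three phases.*

| Temperature | Phase | Behavior |
|---|---|---|
| $T\le\Delta/6$ | ferromagnetic | $m^*\ge\frac12$ |
| $2\Delta\le T\le T_*$ | massless sheet | $m^*=0$ and $\chi\ge c(q)\ln L$ |
| $T\ge3J_0$ | disordered | $G$ decays exponentially |

*On the square lattice, all these statements hold except possibly $m^*=0$ in the second row.*

*Proof.* In the second row,
$$
1\ge\frac{v_1}{v_0}\ge e^{-\Delta/T}-e^{-J_0/T}\ge e^{-1/2}-e^{-J_0/T_*}>\frac12 .
$$
Theorem 2 therefore applies on the honeycomb lattice. Moreover $\kappa\le2$, so $T\le T_*$ implies condition (a) of Theorem 1 on both lattices.

In the first row, $2e^{-\Delta/T}+(q-3)e^{-J_0/T}\le2e^{-6}+qe^{-J_0/T_*}<\frac1{100}$. In the third row, $1-e^{-J_0/T}<\frac13$. These are the two conditions required in Appendix B. ∎

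On the honeycomb lattice, $m^*$ is positive in the ferromagnet and identically zero in an open part of the sheet regime. It is therefore nonanalytic somewhere along every path between them, and the boundary cannot be a crossover. At fixed $\Delta$, this transition occurs between $\Delta/6$ and $2\Delta$. That scale agrees with the heuristic estimate $\Delta/\ln3$ of Ref. [4].

A second transition, at which $\chi$ becomes finite, separates the sheet from the disordered phase.

## VI. Conclusions

We have proved that the model of Ref. [4] has an infinite correlation length in a low temperature part of its sheet and antiferromagnetic regimes. The result holds on the square and honeycomb lattices and includes $q=8$ and $16$. On the honeycomb lattice the sheet is also unmagnetized, which establishes three distinct phases and settles the crossover question there.

On the square lattice we have *not* proved that the magnetization vanishes, so the crossover question remains open in that geometry. Only Step 3 of Sec. IV fails. The line graph is no longer planar, and two clusters can cross at a site of spin $0$ whose neighbors have spins $1,-1,1,-1$ in cyclic order.

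We have also not obtained a power-law upper bound on $G$, or shown that the transitions have BKT singularities. Our constants are not optimized, and $T_*$ lies well below the simulated disordering temperatures.

## Appendix

### A. Repair for arbitrary $J_1\ge J_0$

We prove Lemma 2 in case (b), where $k\ge3$ and $v_1\ge v_0$. Call an open bond *level* if its spins agree. The aim is to repair $e$ without increasing the number of other level bonds.

Let $D_j$ be the set of sites within graph distance $j$ of $B_e$, and put $D=D_{2k-2}$. Apply Lemma 1 to the graph of all open bonds, with $Y=D$. The spins on $D$ now lie in $[0,k]$.

Suppose that the spins on $D_{j+2}$ lie in $[0,h]$, with $3\le h\le k$, and that $S_i=h$ for some $i\in D_j$. Make the applicable move below.

1. If $i$ has no level bond, lower $S_i$ by two.
2. If $i$ has at least two level bonds, lower $S_i$ by one.
3. If $i$ has exactly one level bond $ii'$, and $i'$ has at least two, apply move 2 to $i'$ and then move 1 to $i$.
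4. If $ii'$ is the only level bond of both $i$ and $i'$, lower both spins by two.

Every open bond at a site being moved leads to a spin $h$ or $h-1$. All open bonds therefore retain spin differences of at most one. Moves 1 and 4 preserve the weight. Move 2 destroys at least two level bonds and creates at most two, since the degree is at most four. No move decreases $W$.

Repeating the moves eliminates the value $h$ from $D_j$. Do this for $h=k,k-1,\dots,3$, giving up two layers each time. The spins on $D_2$ then lie in $\{0,1,2\}$. Finally, use the mirror-image moves to raise every spin $0$ in $B_e$ to $1$ or $2$.

The spins on $B_e$ now lie in $\{1,2\}$, so opening $e$ multiplies $W$ by at least $v_0$. Every spin changed by a move ends in $(0,k)$. As in Sec. III, each cell therefore keeps its type or becomes free. At most $5|D|$ cells change type, and the map is at most $q^{|D|}$-to-one. Lemma 2 follows with
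$$
C(q)=18\,(4^5q)^{|D|}.
$$

### B. The ferromagnetic and disordered regimes

Both arguments are standard, and both apply to either lattice.

*Order.* Suppose that
$$
\lambda=2e^{-\Delta/T}+(q-3)e^{-J_0/T}\le\tfrac1{100}.
$$
Fix $S=0$ outside a box. Group the bonds with unequal spins into connected contours, two bonds being adjacent if they bound a common face.

The spin differences of one contour sum to zero around each face, so that contour can be erased without affecting the others. A given set of $n$ bonds is therefore a contour with probability at most $\lambda^n$. Each bond is adjacent to at most ten others, so it belongs to at most $(10\mathrm e)^n$ connected sets of size $n$.

If $S_i\ne0$, some contour of size $n\ge3$ surrounds $i$. That contour contains one of the first $2n$ bonds on the horizontal ray to the right of $i$. Hence
$$
P(S_i\ne0)\le\sum_{n\ge3}2n\,(10\mathrm e\lambda)^n<\tfrac14 .
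$$
Averaging over translations and taking a limit of boxes gives $m^*\ge\frac12$.

*Disorder.* Given the spins, the bonds are open independently, each with probability at most $p=1-e^{-\max(J_0,J_1)/T}$. The spins of one open component can be shifted together without changing $W$. Thus $G(i,j)$ is at most the probability that an open path joins $i$ to $j$. Counting self-avoiding paths gives
$$
G(i,j)\le\sum_{n\ge|i-j|}4\cdot3^{\,n-1}p^n,
$$
which decays exponentially when $p<\frac13$.
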